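\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\bI}{\mathbb I}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bW}{\mathbb W}
\newcommand{\bO}{\mathbb O}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\bS}{\mathbb S^{d-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Lame}{(-\mathring{\Delta})^s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
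\DeclareMathOperator{\re}{Re}

\title[$L^p$ theory for nonlocal systems related to peridynamics]{Optimal regularity and a critical dimension for nonlocal systems related to peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the strongly coupled nonlocal system of order $2s$ that arises in linearized peridynamics. For even kernels that are merely measurable and may be supported on a cone, we prove optimal interior Sobolev regularity for all $1<p<\infty$, and global $L^p$ estimates in $C^1$ domains. This removes the restrictions on the exponent and on the kernel in a theorem of Kassmann, Mengesha and Scott. On arbitrary open sets the answer depends on the dimension. For the isotropic kernel and $s\le1/2$, the global estimates hold on every bounded open subset of $\R^d$ if and only if $2sd\le(1+\sqrt{1+2s})^4$. For $s>1/2$ they hold if $d\le16$ and fail if $d\ge198$.
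\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the $L^p$ theory of the Dirichlet problem
\begin{equation}\label{D}
\bL u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\complement\Omega,
\end{equation}
where $\Omega\subset\R^d$ is open and bounded, $d\ge2$, $u$ and $f$ are vector fields, and
\begin{equation}\label{L}
\bL u(x)=\mathrm{p.v.}\int_{\R^d}\bK(h)\big(u(x)-u(x+h)\big)\,dh,\qquad \bK(h)=k(h)\,\frac{h\otimes h}{|h|^2}.
\end{equation}
The model kernels are
\begin{equation}\label{cone}
k(h)=m(h)\,|h|^{-d-2s}\,\mathbf 1_{\Lambda\cap B_r}(h),\qquad 0<s<1,\quad 0<r\le\infty,
\end{equation}
with $\Lambda$ an open double cone and $m$ even, measurable and bounded between two positive constants. If $m$ is constant and $\Lambda\cap B_r$ is the whole space, we call the kernel isotropic and write $\bL=\Lame$. The system describes equilibrium in linearized bond-based peridynamics \cite{Silling}. The rank-one matrix in \eqref{L} couples the components of $u$, and the comparison arguments of the scalar theory do not apply.

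Kassmann, Mengesha and Scott \cite[Theorems 3.1 and 3.2]{KMS} studied whether $f\in L^p(\Omega)$ forces the weak solution to lie in
\[
\cL^{2s,p}_{loc}(\Omega)=\{u\in L^p(\Omega):\ \eta u\in\cL^{2s,p}(\R^d)\text{ for all }\eta\in C_c^\infty(\Omega)\},
\]
where $\cL^{2s,p}$ is the Bessel potential space. They proved this for the kernels \eqref{cone} when $p=2$, and for the isotropic kernel when $2\le p\le 2d/(d-2s)$. For larger $p$ they had to assume that $u\in L^p(\Omega)$. No such assumption is needed for the scalar fractional Laplacian \cite{BWZ}.

The question has two parts, interior differentiability and integrability up to the boundary, and they have different answers. The interior statement holds for all kernels \eqref{cone}, all open sets and all $1<p<\infty$ (Theorem \ref{thm:int}). The global statement holds for all these kernels and exponents if $\partial\Omega$ is of class $C^1$ (Theorem \ref{thm:C1}). For $\Lame$ it holds on \emph{every} bounded open set if $d\le16$, in particular in the physical dimensions (Theorem \ref{thm:pos}). In high dimensions it is false, even for smooth $f$ (Theorem \ref{thm:neg}). For $s\le1/2$ the last two results meet: the assumption $u\in L^p(\Omega)$ in \cite{KMS} can be dropped if and only if
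\begin{equation}\label{ds}
d\le d_s:=\frac{(1+\sqrt{1+2s})^4}{2s}.
\end{equation}
For $s=1/2$, for example, this means $d\le33$. For $s>1/2$ we do not find the exact threshold, and a finite range of dimensions remains undecided.

We now compare with the literature. On the whole space, $L^p$ solvability is due to Dong and Kim \cite{DK} for scalar equations and to Mengesha and Scott \cite{MS} for $\Lame$; see also \cite{Scott}. Abbate and Mengesha \cite{AM} extended it to systems whose kernel, not necessarily even, is comparable to $|h|^{-d-2s}$ in all directions and at all scales. For even kernels of that type, Theorem \ref{thm:int} could also be deduced from their result. Kernels supported on a cone were treated in \cite{KMS,MS} only for $p=2$. Interior estimates of order less than $\min\{2s,1\}$, for $p\ge2$ and H\"older continuous coefficients, are proved in \cite{MSSY}. We know of no earlier global $L^p$ estimate for \eqref{D} that covers all $p$.

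Several of our tools come from elsewhere. The cutoff argument is that of \cite{BWZ,KMS}. In $C^1$ domains we use the blow-up scheme developed for scalar operators by Ros-Oton and Serra \cite{RS}; see \cite{GR} for general scalar kernels. In place of barriers we use the one-sided difference quotients of Savar\'e \cite{Sav}, brought to nonlocal problems in \cite{BN}. On arbitrary open sets we follow Maz'ya's method of positivity with the fundamental solution as a weight \cite{Maz}. Eilertsen \cite{Eil} applied it to powers of the Laplacian. Luo and Maz'ya \cite{LM1,LM2} applied it to the Lam\'e operator $-\Delta-\alpha\nabla\dv$ in $\R^3$ for $\alpha$ between about $-0.194$ and $1.524$, a range that does not contain the limit $\alpha=2$ of $\Lame$ as $s\to1$. Creating a singularity with a thin obstacle is an idea of Maz'ya, Nazarov and Plamenevskii \cite{MNP,MN}. In our example the fundamental matrix is positive definite. The growth occurs because it does not commute with the capacity matrix of a flat obstacle.

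Section \ref{sec:var} fixes the setting. Section \ref{sec:int} treats interior regularity, and Section \ref{sec:glob} contains the three global theorems.

\section{Variational Formulation}\label{sec:var}

\subsection{Notation and definitions}
For $\sigma\in\R$ and $1<p<\infty$ let $\cL^{\sigma,p}=(1-\Delta)^{-\sigma/2}L^p(\R^d)$, with norm $\|\cdot\|_{\sigma,p}$, and let $H^\sigma=\cL^{\sigma,2}$. We use the same notation for spaces of vector fields. The space $H^s_\Omega$ consists of the fields in $H^s$ that vanish a.e.\ outside $\Omega$. We write $u_h=u(\cdot+h)$, and we fix a cutoff $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$.

A kernel $k$ is called \emph{admissible} if it is even and measurable and, for some $c_1,c_2>0$,
\begin{equation}\label{adm}
0\le k(h)\le c_2|h|^{-d-2s},\qquad \bM(\xi):=\int_{\R^d}(1-\cos\xi\cdot h)\,\bK(h)\,dh\ge c_1|\xi|^{2s}\,\bI\quad\text{for }|\xi|\ge1 .
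\end{equation}
The matrix $\bM$ is the Fourier symbol of $\bL$. The kernels \eqref{cone} are admissible. Indeed, for $|\xi|\ge1$ and $|e|=1$, scaling gives
\[
e\cdot\bM(\xi)e\ge (\inf m)\,|\xi|^{2s}\int_{\Lambda\cap B_r}\Big(1-\cos\frac{\xi\cdot h}{|\xi|}\Big)\frac{(e\cdot h)^2}{|h|^{d+2s+2}}\,dh,
\]
and the integral is a positive continuous function of $(\xi/|\xi|,e)$. For $t\le1$ the rescaled kernel $k^t(h)=t^{d+2s}k(th)$ satisfies \eqref{adm} with the same constants, and its lower bound holds for $|\xi|\ge t$.

Writing \eqref{L} with second differences, we see that
\begin{equation}\label{decay}
|\bL\varphi(x)|\le C_\varphi(1+|x|)^{-d-2s}\quad\text{for Schwartz fields }\varphi,
\end{equation}
where $C_\varphi$ depends on $k$ only through $c_2$. Hence $\bL u$ is defined as a distribution whenever
\[
\|u\|_*:=\int_{\R^d}|u(x)|(1+|x|)^{-d-2s}\,dx<\infty .
\]

\subsection{The Dirichlet problem}
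The form $\cE(u,v)=\langle\bL u,v\rangle$ is symmetric, nonnegative and continuous on $H^s$. By \eqref{adm},
\begin{equation}\label{garding}
\|u\|_{H^s}^2\le C\big(\cE(u,u)+\|u\|_{L^2}^2\big).
\end{equation}
If $u\in H^s_\Omega$ and $\cE(u,u)=0$, then the entire function $\hat u$ vanishes for $|\xi|\ge1$, so $u=0$. By Rellich's theorem, $\cE$ is therefore coercive on $H^s_\Omega$. As in \cite{KMS}, the \emph{weak solution} of \eqref{D} with $f\in L^2(\Omega)$ is the unique $u=Gf\in H^s_\Omega$ with $\cE(u,\varphi)=\int f\cdot\varphi$ for all $\varphi\in H^s_\Omega$.

\begin{lemma}\label{lem:interp}
If $G$ maps $L^\infty(\Omega)$ into itself, then it extends to a bounded operator on $L^p(\Omega)$ for $1\le p\le\infty$, of norm at most $C(d)\|G\|_{L^\infty\to L^\infty}$. Moreover, $\bL Gf=f$ in $\mathcal D'(\Omega)$ for all $f\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
By the closed graph theorem $G$ is bounded on $L^\infty$. Since it is symmetric, it is also bounded in the $L^1$ norm. The Riesz--Thorin theorem gives the other exponents, and the equation persists by density.
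\end{proof}

\section{Interior Regularity of Solutions}\label{sec:int}

\subsection{Setup and main result}
The interior estimate needs neither a boundary condition nor finite energy.

\begin{theorem}\label{thm:int}
Let $k$ be admissible, $\Omega$ open and $1<p<\infty$. Suppose that $\|u\|_*<\infty$ and that $\bL u=f\in L^p(\Omega)$ in $\mathcal D'(\Omega)$. Then for every $\eta\in C_c^\infty(\Omega)$,
\[
\|\eta u\|_{2s,p}\le C\big(\|f\|_{L^p(\Omega)}+\|u\|_*\big),\qquad C=C(d,s,p,c_1,c_2,\eta,\Omega).
\]
In particular, if $\Omega$ is bounded and $p\ge2$, the weak solution of \eqref{D} satisfies $\|\eta u\|_{2s,p}\le C\|f\|_{L^p(\Omega)}$.
\end{theorem}

\subsection{The system on the whole space}
The symbol $\bM$ need not have many classical derivatives. However, \eqref{decay} shows that it has more than $d/2$ derivatives in $L^2_{loc}$, and this is enough.

\begin{lemma}\label{lem:Rd}
For $\sigma\in\R$ and $1<p<\infty$, the operator $\bI+\bL:\cL^{\sigma+2s,p}\to\cL^{\sigma,p}$ is an isomorphism, with bounds depending only on $d,s,p,c_1,c_2$.
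\end{lemma}

\begin{proof}
Put $\varrho=d/2+s$, and fix $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le2$. We use two standard facts, valid because $\varrho>d/2$. First, H\"ormander's theorem states that $\mathfrak m$ is an $L^p$ multiplier if $\sup_{t>0}\|\varphi\,\mathfrak m(t\,\cdot)\|_{H^\varrho}<\infty$; see \cite{CT}. Second, $H^\varrho$ is an algebra, and for smooth $F$ with $F(0)=0$ the map $g\mapsto F(g)$ is bounded on bounded sets of real functions in $H^\varrho$; see \cite[Section 2.8]{BCD}.

Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$ take values in $[0,1]$ and equal $1$ on the support of $\varphi$. Set $\bM_t(\xi)=(1+t)^{-2s}(\bI+\bM(t\xi))$. The function $t^{-2s}\bM(t\xi)$ is the symbol of a kernel that obeys the upper bound in \eqref{adm}. By \eqref{decay}, the inverse Fourier transform of $\psi\bM_t$ is bounded by $C(1+|x|)^{-d-2s}$, uniformly in $t>0$. Hence $\psi\bM_t$ is bounded in $H^\varrho$.

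By \eqref{adm}, the matrix $\mathbb N_t=\bI+\psi(\bM_t-\bI)$ satisfies $\mathbb N_t\ge c\,\bI$ with $c>0$ independent of $t$. The second fact shows that $(\det\mathbb N_t)^{-1}-1$ is bounded in $H^\varrho$. By Cramer's rule, so is $\varphi\bM_t^{-1}=\varphi\mathbb N_t^{-1}$. Finally, $(1+t)^{-2s}(1+t^2|\xi|^2)^s$ and its reciprocal have uniformly bounded derivatives on the support of $\varphi$. Thus $(1+|\xi|^2)^{-s}(\bI+\bM(\xi))$ and its inverse are $L^p$ multipliers.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{lem:comm}
For $\eta\in C_c^\infty(\R^d)$, $\sigma\in\R$ and $1<p<\infty$, the commutator $[\bL,\eta]$ is bounded from $\cL^{\sigma,p}$ to $\cL^{\sigma-s,p}$, with a bound depending on $k$ only through $c_2$.
\end{lemma}

\begin{proof}
We have
\[
[\bL,\eta]u=(\bL\eta)u+\int_{\R^d}\bK(h)(\eta-\eta_h)(u_h-u)\,dh .
\]
All derivatives of the matrix function $\bL\eta$ are bounded. Multiplication by $\eta-\eta_h$ has norm at most $C\min\{1,|h|\}$ on $\cL^{\sigma-s,p}$, and $\|u_h-u\|_{\sigma-s,p}\le C\min\{1,|h|^s\}\|u\|_{\sigma,p}$. The integral converges because $1+s>2s$.
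\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near the support of $\eta$. Then, on $\R^d$,
\[
(\bI+\bL)(\eta u)=\eta f+\eta u+[\bL,\eta](\zeta u)-\eta\,\bL((1-\zeta)u).
\]
The last term has compact support and is bounded pointwise by $C\|u\|_*$. If $\zeta u\in\cL^{\sigma,p}$ with $\sigma\le s$, the two lemmas give
\[
\|\eta u\|_{\sigma+s,p}\le C\big(\|f\|_{L^p(\Omega)}+\|\zeta u\|_{\sigma,p}+\|u\|_*\big).
\]
Since $L^1\subset\cL^{-d,p}$, we may start at $\sigma=-ns\le-d$ with $n$ an integer. After $n+2$ steps with nested cutoffs we reach the order $2s$.
\end{proof}

\section{Global Integrability of Solutions}\label{sec:glob}

\subsection{Setup and main results}
It remains to decide when the solution belongs to $L^p(\Omega)$.

\begin{theorem}\label{thm:C1}
Let $k$ be admissible and let $\Omega$ be a bounded $C^1$ domain. If $f\in L^\infty(\Omega)$, then for every $0<\sigma<s$ there is $C$ with $|Gf(x)|\le C\dist(x,\partial\Omega)^\sigma$ in $\Omega$. Consequently, $G$ is bounded on $L^p(\Omega)$ for $1\le p\le\infty$.
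\end{theorem}

In the next two theorems the kernel is isotropic. Solving a quadratic inequality shows that \eqref{ds} is equivalent to $s(d-2s)^2\le8d(1+2s)$.

\begin{theorem}\label{thm:pos}
Let $\bL=\Lame$. Suppose that either
\begin{enumerate}
\item[a)] $s\le2/3$ and $d\le d_s$, or
\item[b)] $d\le16$.
\end{enumerate}
Then for every bounded open set $\Omega$ and $1\le p\le\infty$,
\[
\|Gf\|_{L^p(\Omega)}\le C(d,s)\,|\Omega|^{2s/d}\,\|f\|_{L^p(\Omega)}.
\]
\end{theorem}

\begin{theorem}\label{thm:neg}
Let $\bL=\Lame$ and suppose that
\begin{equation}\label{neg}
\gamma^2(d-2s)^2>32\,sd\,(1+\gamma),\qquad\text{where}\quad\gamma=\min\Big\{2s,\ \frac{d-2s}{2s(d-1)}\Big\}.
\end{equation}
Then there are a bounded domain $\Omega$, whose boundary is smooth except at one point, a field $f\in C^\infty(\overline\Omega)$ and an exponent $p<\infty$ such that $Gf\notin L^p(\Omega)$.
\end{theorem}

For $s\le1/2$ we have $\gamma=2s$, and \eqref{neg} says exactly that $d>d_s$. For $s>1/2$, \eqref{neg} follows from $(d-2)^4\ge192\,d(d-1)^2$, which holds for $d\ge198$. Together with Theorem \ref{thm:int} and Lemma \ref{lem:interp}, this gives the following answer to the question of the introduction.

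\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:C1} or \ref{thm:pos}, let $1<p<\infty$ and $f\in L^p(\Omega)$. Then $u=Gf$ belongs to $\cL^{2s,p}_{loc}(\Omega)$, and
\[
\|u\|_{L^p(\Omega)}+\|\eta u\|_{2s,p}\le C_\eta\|f\|_{L^p(\Omega)}\quad\text{for all }\eta\in C_c^\infty(\Omega).
\]
For $\Lame$ with $s\le1/2$, this conclusion holds for all bounded open sets and all $p$ if and only if $d\le d_s$. For $s>1/2$, it holds in that generality if $d\le16$ and fails if $d\ge198$.
\end{corollary}

\begin{remark}
For each $s>1/2$, Theorems \ref{thm:pos} and \ref{thm:neg} leave open some of the dimensions $17\le d\le197$. We also do not treat anisotropic kernels on arbitrary open sets.
\end{remark}

\subsection{Domains of class $C^1$}
For $\mu\ge0$ and $\sigma<s$ define
\[
N_{\mu,\sigma}(w)=\sup_{R\ge1}R^{-\sigma}\|\chi\,w(R\,\cdot)\|_{H^\mu}.
\]
By scaling, the same supremum with any other test function in place of $\chi$ is at most $CN_{\mu,\sigma}(w)$. We claim that
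\begin{equation}\label{commN}
\|[\bL,\chi]w\|_{H^{\mu-s}}\le CN_{\mu,\sigma}(w).
\end{equation}
To see this, let $w^0=\chi w$ and $w^j=(\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot))w$ for $j\ge1$. Then $\|w^j\|_{H^\mu}\le C2^{j(\sigma+d/2)}N_{\mu,\sigma}(w)$. Lemma \ref{lem:comm} handles $j\le2$. For $j\ge3$ we have $[\bL,\chi]w^j=\chi\,(\bK_j*w^j)$ with $\bK_j=\bK\mathbf 1_{\{|h|\ge2^{j-2}\}}$, and
\[
\|\chi\,(\bK_j*w^j)\|_{H^\mu}\le C\int(1+|\xi|)^\mu|\widehat{\bK_j}|\,|\widehat{w^j}|\,d\xi\le C\|\bK_j\|_{L^2}\|w^j\|_{H^\mu}\le C2^{j(\sigma-2s)}N_{\mu,\sigma}(w).
\]
Summing over $j$ gives \eqref{commN}.

Let $U$ be open, possibly unbounded, and let $f\in L^\infty$. We call $w\in H^s_{loc}$ a \emph{local solution} in $U$ if $N_{0,\sigma}(w)<\infty$ for some $\sigma<s$, $w=0$ a.e.\ outside $U$, and $\langle\bL w,\varphi\rangle=\int f\cdot\varphi$ for all compactly supported $\varphi\in H^s_U$. In that case
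\begin{equation}\label{loc}
\cE(\chi w,\varphi)=\langle\chi f+[\bL,\chi]w,\varphi\rangle\quad\text{for all }\varphi\in H^s_U .
\end{equation}
Taking $\varphi=\chi w$ and using \eqref{garding} and \eqref{commN}, we get the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\chi w\|_{H^s}\le C\big(N_{0,\sigma}(w)+\|f\|_{L^\infty}\big).
\end{equation}

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Suppose that \eqref{adm} holds for all $\xi\in\R^d$, and let $U=\{x\cdot n>0\}$ be a half-space. Then the only local solution in $U$ with $f=0$ is $w=0$.
\end{lemma}

\begin{proof}
Fix $\sigma<s$ with $N_{0,\sigma}(w)<\infty$.

\emph{Step 1: $N_{\mu,\sigma}(w)<\infty$ for all $\mu<s+1/2$.} For $R\ge1$, the field $R^{-\sigma}w(R\,\cdot)$ is a local solution for the kernel $k^R$, which satisfies the same hypotheses. This rescaling does not increase $N_{\mu,\sigma}$. Hence \eqref{cacc} gives $N_{s,\sigma}(w)<\infty$.

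Suppose next that $N:=N_{\mu,\sigma}(w)<\infty$ with $s\le\mu\le(1+s)/2$, and let $v=\chi w$. If $h\cdot n\le0$, then $\varphi=v-v_h$ belongs to $H^s_U$. Symmetry and translation invariance give $\cE(\varphi,\varphi)=2\cE(v,\varphi)$. Since $0\le2\mu-s\le1$, \eqref{loc} and \eqref{commN} yield
\[
\cE(v-v_h,v-v_h)\le CN\|v-v_h\|_{H^{s-\mu}}\le CN^2|h|^{2\mu-s}.
\]
The left side is even in $h$, so this holds for all $h$. Averaging over $|h|\le2^{-j}$ gives
\[
\int_{2^j\le|\xi|\le2^{j+1}}|\hat v|^2\,d\xi\le CN^2\,2^{-j(2\mu+s)}.
\]
Thus $\|v\|_{H^{\mu'}}\le CN$ for every $\mu'<\mu+s/2$. Applying this to all the rescalings gives $N_{\mu',\sigma}(w)<\infty$. Finitely many iterations prove the claim.

\emph{Step 2.} The lemma is clear if $\sigma<-d/2$, since $\int_{B_R}|w|^2\le CR^{d+2\sigma}$. So it suffices to deduce the case $\sigma$ from the case $\sigma-s$. If $h\cdot n=0$, then $w_h-w$ is a local solution, and $N_{0,\sigma-s}(w_h-w)\le C_hN_{s,\sigma}(w)<\infty$. Hence $w_h=w$, that is, $w(x)=W(x\cdot n)$.

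Choose $\vartheta$ with $\max\{\sigma,0\}<\vartheta<s$. By Step 1, the norm of $W(R\,\cdot)$ in $H^{\vartheta+1/2}(-\frac12,\frac12)$ is at most $CR^\sigma$. This space embeds in $C^\vartheta$, and $W$ vanishes on the negative axis. Therefore $|W(t)|\le CR^\sigma(t/R)^\vartheta$ for $0<t<R/2$. Letting $R\to\infty$ gives $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Let $u=Gf$. We first show that
\begin{equation}\label{bdry}
\sup_{z\in\partial\Omega,\ t>0}\ t^{-\sigma}\Big(\fint_{B_t(z)}|u|^2\Big)^{1/2}<\infty .
\end{equation}
Let $\Theta_j<\infty$ be the supremum over $t\ge1/j$, and suppose that $\Theta_j\to\infty$. Choose $z_j$ and $t_j\ge1/j$ at which the expression is at least $\Theta_j/2$. Then $t_j\to0$. The fields $w_j=\Theta_j^{-1}t_j^{-\sigma}u(z_j+t_j\,\cdot)$ satisfy
\[
\fint_{B_1}|w_j|^2\ge\frac14,\qquad\fint_{B_R}|w_j|^2\le R^{2\sigma}\quad\text{for }R\ge1 .
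\]
They are local solutions in $(\Omega-z_j)/t_j$ for the kernels $k^{t_j}$, with right-hand sides tending to zero uniformly. By \eqref{cacc} and scaling, they are bounded in $H^s_{loc}$.

Pass to a subsequence along which $w_j\to w\ne0$ in $L^2_{loc}$, the functions $|h|^{d+2s}k^{t_j}$ converge weakly-$*$ in $L^\infty$, and the inner normals at $z_j$ converge to some $n$. The limiting kernel satisfies \eqref{adm} for all $\xi$. Since $\partial\Omega$ is $C^1$, the rescaled domains converge locally to $U=\{x\cdot n>0\}$. So $w\in H^s_{loc}$ vanishes outside $U$, and $N_{0,\sigma}(w)<\infty$.

For $\varphi\in C_c^\infty(U)$, the rescaled operators applied to $\varphi$ converge pointwise and obey \eqref{decay} uniformly. Hence $w$ solves the limiting homogeneous system in $\mathcal D'(U)$. Compactly supported elements of $H^s_U$ are approximated by such $\varphi$, by translating and mollifying. Thus $w$ is a local solution, which contradicts Lemma \ref{lem:liouville}. This proves \eqref{bdry}.

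Now let $x\in\Omega$ and $t=\min\{1,\dist(x,\partial\Omega)\}$. By \eqref{bdry}, $\|u(x+t\,\cdot)\|_*\le Ct^\sigma$. Apply Theorem \ref{thm:int} to $u(x+t\,\cdot)$ in $B_1$, with the kernel $k^t$ and $p>d/(2s)$. The Sobolev embedding gives $|u(x)|\le C(t^{2s}+t^\sigma)$. Lemma \ref{lem:interp} completes the proof.
\end{proof}

\subsection{A weighted inequality on arbitrary open sets}
From now on $\bL=\Lame$, and we abbreviate
\[
\alpha=2s,\qquad\beta=1+\alpha,\qquad D=d-\alpha,\qquad x=r\omega\quad(r>0,\ \omega\in\bS).
\]
After multiplying the kernel by a constant, the symbol is $|\xi|^\alpha(\bI+\alpha\,\xi\otimes\xi/|\xi|^2)$; see \cite[Section 2]{Scott}. In other words,
\begin{equation}\label{split}
\bL=(-\Delta)^s-\alpha\nabla(-\Delta)^{s-1}\dv .
\end{equation}
The inverse of the symbol has entries $|\xi|^{-\alpha}\delta_{ij}+\beta^{-1}\xi_j\partial_i|\xi|^{-\alpha}$. So the fundamental matrix is
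\[
\Phi(x)=c_0\,r^{-D}\,\bW(\omega),\qquad\bW(\omega)=\alpha\bI+D\,\omega\otimes\omega,\qquad c_0=c_0(d,s)>0 .
\]
It is positive definite. Condition \eqref{ds} now reads
\begin{equation}\label{star}
\alpha D^2\le16\,d\beta .
\end{equation}
This also holds in case b) of Theorem \ref{thm:pos}, where $\alpha D^2\le16\alpha d$.

\begin{proposition}\label{prop:weighted}
Under the assumptions of Theorem \ref{thm:pos}, every real field $u\in C_c^\infty(\R^d)$ satisfies
\begin{equation}\label{weighted}
\int_{\R^d}\bL u\cdot\Phi u\,dx\ge\frac12|u(0)|^2 .
\end{equation}
\end{proposition}

The proof reduces to an inequality on the sphere. For a smooth field $U$ on $\bS$ and $-d<\re\lambda<\alpha$, define $\cA(\lambda)$ by $\bL(r^\lambda U)=r^{\lambda-\alpha}\cA(\lambda)U$ for $r>0$. The integral \eqref{L} converges and is holomorphic in $\lambda$.

\begin{lemma}\label{lem:sphere}
Under the assumptions of Theorem \ref{thm:pos}, $\re(\bW\cA(i\tau)U,U)_{L^2(\bS)}\ge0$ for all $\tau\in\R$ and all smooth $U:\bS\to\mathbb C^d$.
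\end{lemma}

\begin{proof}
By conjugation and continuity we may assume that $\tau>0$. We put $T=\tau^2$.

\emph{Step 1: decomposition of $\cA$.} Let $Y$ be a spherical harmonic of degree $j$. If $\re\lambda$ and $\re\lambda-2\sigma$ lie in $(-d,0)$, the Fourier transform of homogeneous functions \cite[Chapter IV, Theorem 4.1]{SW} gives
\begin{equation}\label{gamma}
(-\Delta)^\sigma(r^\lambda Y)=A_j^\sigma(\lambda)\,r^{\lambda-2\sigma}Y,\qquad
A_j^\sigma(\lambda)=4^\sigma\,\frac{\Gamma(\frac{j-\lambda}2+\sigma)\,\Gamma(\frac{j+\lambda+d}2)}{\Gamma(\frac{j-\lambda}2)\,\Gamma(\frac{j+\lambda+d}2-\sigma)} .
\end{equation}
This applies to both terms of \eqref{split} in the nonempty strip $\max\{1,\alpha\}-d<\re\lambda<\min\{0,\alpha-1\}$. The resulting formulas extend to $\lambda=i\tau$ by analytic continuation.

The space $L^2(\bS;\mathbb C^d)$ is the orthogonal sum of the line spanned by $\omega$, the divergence-free tangential fields, and the planes
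\[
V_Y=\operatorname{span}\{Y\omega,\ \nu^{-1/2}\nabla_{\!S}Y\},\qquad\nu=\ell(\ell+d-2).
\]
Here $Y$ runs through an orthonormal basis of spherical harmonics of degrees $\ell\ge1$, and $\nabla_{\!S}$ is the spherical gradient. The matrix $\bW$ acts on these spaces as $d$, as $\alpha$, and as $\diag(d,\alpha)$ in the displayed orthonormal basis.

The elements of $V_Y$ with coordinates $(\ell,\sqrt\nu)$ and $(\ell+d-2,-\sqrt\nu)$ have Cartesian components that are harmonics of degree $\ell-1$ and $\ell+1$, respectively. By \eqref{gamma}, $(-\Delta)^s$ therefore preserves the decomposition. On the first two spaces, $\bL$ acts as $\beta(-\Delta)^s$ and as $(-\Delta)^s$, because the corresponding fields $r^\lambda U$ are curl-free and divergence-free.

To compute on $V_Y$, set
\[
a=\frac{\ell-1-\lambda}2,\quad b=\frac{\ell+d-1+\lambda}2,\quad E=(\ell-1)(\ell+d-1),\quad g=4^{s-1}\frac{\Gamma(a+s)\,\Gamma(b)}{\Gamma(a+1)\,\Gamma(b+1-s)} .
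\]
Then $\nu=E+d-1$ and $4ab=E-\lambda(\lambda+d)$. By \eqref{gamma},
\[
A^s_{\ell-1}(\lambda)=4g\,a(b-s),\qquad A^s_{\ell+1}(\lambda)=4g\,(a+s)b,\qquad A^{s-1}_\ell(\lambda-1)=g .
\]
The two terms of \eqref{split} thus give
\[
\frac{\cA(\lambda)}g=\begin{pmatrix}4ab+\alpha(\lambda+d-1)&-\alpha\sqrt\nu\\-\alpha\sqrt\nu&4ab+\alpha(\lambda+1)\end{pmatrix}
-\alpha\begin{pmatrix}\lambda+1-\alpha\\\sqrt\nu\end{pmatrix}\begin{pmatrix}\lambda+d-1&-\sqrt\nu\end{pmatrix}.
\]
The first matrix is verified on the two eigenvectors above. The column and the row represent the gradient and the divergence. At $\lambda=i\tau$ this becomes
\begin{equation}\label{matrix}
\cA(i\tau)=g\begin{pmatrix}P_1-i\tau\beta D&-\alpha\sqrt\nu\,(\alpha-i\tau)\\-\alpha\sqrt\nu\,(d+i\tau)&P_2-i\tau D\end{pmatrix},
\qquad\begin{aligned}P_1&=E+\beta T+\alpha^2(d-1),\\P_2&=\beta E+T+\alpha d.\end{aligned}
\end{equation}

\emph{Step 2: the phases.} For $y>0$ let
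\[
F(y)=\frac{d}{dy}\arg\Gamma\Big(y+\frac{i\tau}2\Big)=\sum_{n\ge0}\frac{\tau/2}{(y+n)^2+T/4},\qquad J(y)=F(y)-F\Big(y+\frac D2\Big).
\]
We have $0<J<F$ and $\int_y^{y+1}F=\arctan(\tau/2y)$. Therefore
\[
\arg A_j^s(i\tau)=-\int_{j/2}^{j/2+s}J\in\Big[-\frac\pi2,0\Big].
\]
This proves the lemma on the first two spaces.

On $V_Y$, let $y_0=(\ell-1+\alpha)/2$ and $S=E+T+\alpha d+\alpha(\ell-1)$. Then
\[
\phi:=\arg g=\int_{y_0}^{y_0+1-s}J\ \le\ \theta:=\int_{y_0}^{y_0+1}J=\arctan\frac{\tau D}{S}.
\]
The function $J$ is a positive superposition of the functions $(y+c)\,((y+c)^2+T/4)^{-2}$ with $c\ge0$. So $J(y)/y$ is decreasing, and
\[
\frac\phi\theta\ge\frac{\int_{y_0}^{y_0+1-s}y\,dy}{\int_{y_0}^{y_0+1}y\,dy}=(1-s)\frac{\ell+s}{\ell+2s}\ge\frac{1-s^2}\beta .
\]
Put $X=\tau D\tan\phi$. Since $\tan\phi\ge\phi$ and $\theta\ge\cos\theta\tan\theta$, we obtain
\begin{equation}\label{X}
\frac{1-s^2}\beta\,\cos\theta\;D^2T\le XS\le D^2T .
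\end{equation}
Moreover, $S\ge T+\alpha d\ge2\tau\sqrt{\alpha d}$ and $D^2+4\alpha d=(d+\alpha)^2$. Hence
\begin{equation}\label{cos}
\cos\theta\ge\frac{2\sqrt{\alpha d}}{d+\alpha}\ge\frac s{1+s},
\end{equation}
where the last inequality is equivalent to \eqref{star}.

\emph{Step 3: the determinant.} Write $g=|g|\cos\phi\,(1+i\tan\phi)$ in \eqref{matrix}. The Hermitian matrix $(\bW\cA+(\bW\cA)^*)/(|g|\cos\phi)$ has the positive diagonal entries $2d(P_1+\beta X)$ and $2\alpha(P_2+X)$. Its upper right entry is $-\alpha\sqrt\nu\,(2\alpha d+X-i\tau(d+\alpha))$. We must therefore show that
\[
\Xi:=4d(P_1+\beta X)(P_2+X)-\alpha(E+d-1)\big[(2\alpha d+X)^2+(d+\alpha)^2T\big]\ge0 .
\]
Expanding gives the identity
\begin{align*}
\Xi={}&\big[4d\beta(E+T)^2-\alpha D^2ET\big]+X\big[4d\beta(E+T)-\alpha EX\big]+X^2\big[4d\beta-\alpha(d-1)\big]\\
&+4d\beta\big[\alpha DE+X(E+T+\alpha d)\big]+\alpha T\big[4\beta d^2-(d-1)D^2\big].
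\end{align*}
The first bracket is nonnegative by \eqref{star}. So is the second, because $X\le D^2T/(E+T)$. The third is positive. Since $DE\ge D^2(\ell-1)\ge X(\ell-1)$, the fourth is at least $XS$. By \eqref{X}, it follows that
\[
\Xi\ge2sdD^2T\,Z,\qquad Z=\frac{2(1-s^2)}s\cos\theta-1+\frac1d+\frac{4\beta d}{D^2}.
\]
If $s\le2/3$, then \eqref{cos} and \eqref{star} give $Z\ge2(1-s)-1+s/2\ge0$.

If $s>2/3$ and $d\le16$, then $1<d/\alpha<12$, and \eqref{cos} gives $\cos\theta\ge2\sqrt{12}/13>1/2$. The last two terms of $Z$ decrease in $d$, and $(8-s)^{-2}\ge(4+s)/256$. Hence
\[
Z\ge\frac{1-s^2}s-\frac{15}{16}+\frac{(1+2s)(4+s)}{16}=(1-s)\Big(\frac{1+s}s-\frac{11+2s}{16}\Big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Let $Q(u,v)=\int\bL u\cdot\Phi v\,dx$. If $u\in C_c^\infty(\R^d\setminus\{0\})$, the Fourier transform in $\log r$ gives $u=(2\pi)^{-1}\int r^{i\tau}U_\tau\,d\tau$, with $U_\tau$ smooth and rapidly decreasing in $\tau$. By Plancherel's theorem and Lemma \ref{lem:sphere},
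\[
Q(u,u)=\frac{c_0}{2\pi}\int_\R\re(\bW\cA(i\tau)U_\tau,U_\tau)\,d\tau\ge0 .
\]
Next, $|Q(u,v)|\le\|\Phi\bL u\|_{L^1}\|v\|_{L^\infty}$, and both norms are invariant under dilations. If $u(0)=0$, both norms of $\chi(\cdot/\delta)u$ are $O(\delta)$. Hence $Q(u,u)\ge0$ for all $u\in C_c^\infty(\R^d)$ with $u(0)=0$.

For general $u$, apply this to $u-u^\delta$, where $u^\delta=u(\cdot/\delta)$. We have $Q(u^\delta,u^\delta)=Q(u,u)$. As $\delta\to0$, dominated convergence gives $Q(u,u^\delta)\to0$ and
\[
Q(u^\delta,u)=Q(u,u(\delta\,\cdot))\to u(0)\cdot\int\Phi\,\bL u\,dx=|u(0)|^2 .
\]
Thus $2Q(u,u)-|u(0)|^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $f\in L^\infty(\Omega)$, extended by zero. For $n\ge1$, let $u_n\in H^s$ solve
\[
\bL u_n+n\mathbf 1_{\complement\Omega}\,u_n=f\quad\text{in }\R^d .
\]
By the Sobolev inequality, the associated forms are uniformly coercive on $H^s$. So $u_n$ exists, is bounded in $H^s$, and tends to zero in $L^2(\complement\Omega)$. Every weak limit satisfies the weak formulation of \eqref{D}, and therefore $u_n\rightharpoonup Gf$.

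Repeated use of Lemma \ref{lem:Rd} and the Sobolev embedding gives $u_n\in\cL^{2s,2}\cap\cL^{2s,q}$ for some $q>d/(2s)$. Fields in this space are bounded and continuous, $C_c^\infty$ is dense in it, and both sides of \eqref{weighted} are continuous on it. We may thus apply \eqref{weighted} to $u_n(x+\cdot)$. The penalty term has a favorable sign because $\Phi\ge0$, so
\[
\frac12|u_n(x)|^2\le\int_\Omega f(y)\cdot\Phi(x-y)u_n(y)\,dy\le C|\Omega|^{2s/d}\|f\|_{L^\infty}\|u_n\|_{L^\infty}.
\]
Hence $\|u_n\|_{L^\infty}\le2C|\Omega|^{2s/d}\|f\|_{L^\infty}$. The same bound holds for $Gf$, and Lemma \ref{lem:interp} applies.
\end{proof}

\subsection{Unbounded solutions in high dimensions}
We first find an obstacle that increases the length of a constant field at the origin. We then repeat this obstacle on a geometric sequence of scales.

Let $\dot H^s\subset L^{2d/D}$ be the completion of $C_c^\infty(\R^d;\mathbb C^d)$ in the norm defined by $\cE$, and let $\dot H^{-s}$ be its dual. Given a closed ellipsoid $K$, let $\mathcal X$ be the orthogonal complement in $\dot H^s$ of the fields vanishing a.e.\ on $K$. If $w$ is $C^1$ near $K$, there is a unique $\Pi w\in\mathcal X$ equal to $w$ a.e.\ on $K$. It is the orthogonal projection of any cutoff of $w$. For $v\in\mathcal X$, the distribution $\bL v$ is supported in $K$ and $v=\Phi*\bL v$. Hence, outside any fixed neighborhood of $K$,
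\begin{equation}\label{far}
|\nabla^iv(x)|\le C_i\|v\|_{\mathcal X}(1+|x|)^{-D-i},\qquad i\ge0 .
\end{equation}

\begin{lemma}\label{lem:over}
If \eqref{neg} holds, there are an ellipsoid $K$ with $0\notin K$ and a unit vector $c_*\in\R^d$ such that $|c_*-(\Pi c_*)(0)|>1$.
\end{lemma}

\begin{proof}
Let $\mathbb A=\diag(\delta,1,\dots,1)$ and $K=x_0+\mathbb A\overline{B_1}$. On $K$ we use the classical Riesz equilibrium density $\rho(y)=(1-|\mathbb A^{-1}(y-x_0)|^2)^{-s}$; compare \cite{Lan}. For $t_-<0<t_+$ one has
\[
\int_{t_-}^{t_+}|t|^{2s-1}\big((t_+-t)(t-t_-)\big)^{-s}\,dt=\frac\pi{\sin\pi s}.
\]
This follows by integrating $t^{2s-1}(t-t_+)^{-s}(t-t_-)^{-s}$, which behaves like $1/t$ at infinity, around the slit $[t_-,t_+]$. Polar coordinates centered at an interior point $x$ of $K$ now give
\[
\Phi*\rho\,(x)=\mathbb B:=\frac\pi{2\sin\pi s}\int_{\bS}\Phi(\omega)\,|\mathbb A^{-1}\omega|^{-\alpha}\,d\omega ,
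\]
which does not depend on $x$. In particular $\rho$ has finite Riesz energy, so $\rho\in\dot H^{-s}$. Contracting toward $x_0$ and mollifying, we approximate $\rho$ in $\dot H^{-s}$ by test functions supported inside $K$. It follows that $\Pi c=(\Phi*\rho)\,\mathbb B^{-1}c$ for every constant vector $c$.

The matrix $\mathbb B$ is a positive multiple of $\diag(b_1,b_2,\dots,b_2)$, with
\[
b_1=\alpha+Dm_\delta,\qquad b_2=\alpha+D\,\frac{1-m_\delta}{d-1}.
\]
Here $m_\delta$ is the mean of $\omega_1^2$ on $\bS$ for the weight $(\omega_1^2+\delta^2(1-\omega_1^2))^{-s}$. Let $\delta\to0$. If $\alpha<1$, the limiting weight $|\omega_1|^{-\alpha}$ is integrable, and a beta integral gives $m_\delta\to(1-\alpha)/D$. If $\alpha\ge1$, the weight concentrates on the equator and $m_\delta\to0$. In both cases $b_2/b_1\to1+\gamma$.

Condition \eqref{neg} is equivalent to $2\sqrt{1+\gamma}/(2+\gamma)<D/(d+\alpha)$. Thus we can fix $\delta$ such that
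\[
\frac{2\sqrt{b_1b_2}}{b_1+b_2}<\frac D{d+\alpha}.
\]
Let $c_*$ be the unit vector in the direction of $(\sqrt{b_1},\sqrt{b_2},0,\dots,0)$, and let $e=\mathbb B^{-1}c_*$. The left side above equals $c_*\cdot e/|e|$. If $\omega$ is the unit vector in the direction of $c_*-e/|e|$, then
\[
c_*\cdot\bW(\omega)e=\tfrac12\big((d+\alpha)\,c_*\cdot e-D|e|\big)<0 .
\]
Take $x_0=R\omega$ with $R$ large. Then $(\Pi c_*)(0)=\|\rho\|_{L^1}R^{-D}\Phi(\omega)e+O(R^{-D-1})$. So $c_*\cdot(\Pi c_*)(0)<0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Take $K$ and $c_*$ from Lemma \ref{lem:over}, and define the matrix $\bU$ by $\bU c=(\Pi c)(0)$. Let $z_0=|c_*-\bU c_*|>1$, and choose an orthogonal matrix $\bO$ with $z_0\bO c_*=c_*-\bU c_*$. Fix a closed disc $\mathcal D\subset\{|z|>1\}$ centered at $z_0$. Fix also an annulus $\mathcal N=\{0<r_1\le|x|\le r_2\}$ containing $K$ in its interior, with $r_2$ so large that $|\Pi c|\le|c|/2$ on $\{|x|=r_2\}$ for all $c\in\mathbb C^d$.

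For small $\eps>0$, let $\bT=\eps\bO$ and $K_j=\bT^jK$. For $v\in\mathcal X$ set
\[
v_j(x)=\bO^jv(\bT^{-j}x),\qquad j\in\mathbb Z .
\]
The form $\cE$ is isotropic and homogeneous. So $v_j$ is $\cE$-orthogonal to the fields vanishing on $K_j$, and $\|v_j\|_{\dot H^s}=\eps^{jD/2}\|v\|_{\mathcal X}$.

\emph{Step 1: a self-similar solution.} By \eqref{far}, for $j\ge1$,
\[
\|v_j\|_{C^1(\mathcal N)}\le C\eps^{jD}\|v\|_{\mathcal X},\qquad\|v_{-j}-\bO^{-j}v(0)\|_{C^1(\mathcal N)}\le C\eps^j\|v\|_{\mathcal X}.
\]
Hence, for $z\in\mathcal D$,
\[
\sum_{j\ne0}z^jv_j=(z\bO-\bI)^{-1}v(0)+\mathcal R_\eps(z)v\quad\text{on }\mathcal N .
\]
The operator $\mathcal R_\eps(z):\mathcal X\to C^1(\mathcal N)$ is holomorphic in $z$ and has norm at most $C(\eps+\eps^D)$.

For $c\in\mathbb C^d$, a Neumann series gives a unique $v\in\mathcal X$ with $v=-\Pi(c+\mathcal R_\eps(z)v)$. Write $v(0)=-\bU_\eps(z)c$. The matrices $\bU_\eps$ are holomorphic and converge to $\bU$ uniformly on $\mathcal D$. The polynomial $\det(z\bO-\bI+\bU)$ has degree $d$ and vanishes at $z_0$. By Hurwitz's theorem, for all small $\eps$ there are $z\in\mathcal D$ and $c$ with $|c|=1$ such that
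\[
(z\bO-\bI+\bU_\eps(z))\,c=0 .
\]
For the corresponding $v$ we have $(z\bO-\bI)^{-1}v(0)=c$.

Define $w=\sum_{j\in\mathbb Z}z^jv_j$. On each compact subset of $\R^d\setminus\{0\}$, the series converges uniformly once finitely many terms are removed. On $\mathcal N$ we have $w=v+c+\mathcal R_\eps(z)v$, which vanishes a.e.\ on $K$. Moreover,
\begin{equation}\label{self}
w(\bT x)=z\bO\,w(x),
\end{equation}
so $w$ vanishes a.e.\ on every $K_j$. Near $\{|x|=r_2\}$, the field $w$ is continuous and equals $c-\Pi c+o(1)$ as $\eps\to0$. So for small $\eps$ it is not a.e.\ zero on $\mathcal N$.

\emph{Step 2: the Dirichlet problem.} Fix such an $\eps$, with $\eps<r_1/(2r_2)$ and $|z|\eps^{D/2}<1$. Let
\[
\Omega=B_{2r_2}\setminus\Big(\{0\}\cup\bigcup_{j\ge0}K_j\Big),\qquad\eta=\chi(\cdot/r_2),\qquad u=\eta w .
\]
The set $\Omega$ is open and connected, and its boundary is smooth away from the origin.

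Split $w=w^++w^-$, where $w^+$ collects the terms with $j\ge0$. The series for $w^+$ converges in $\dot H^s$, and $\cE(w^+,\varphi)=0$ for all $\varphi\in H^s_\Omega$. By \eqref{far}, $w^-$ is smooth on $\overline{B_{2r_2}}$, and $w^+$ is smooth with bounded derivatives on $\{|x|\ge r_2\}$. Therefore
\[
u-w^+=\eta w^--(1-\eta)w^+
\]
belongs to $\dot H^s$ and is smooth with bounded derivatives. We conclude that $u\in H^s_\Omega$ and $u=Gf$, where $f=\bL(u-w^+)\in C^\infty(\R^d)$.

The annuli $\bT^j\mathcal N$, $j\ge0$, are disjoint, and $u=w$ on each of them. By \eqref{self},
\[
\int_\Omega|u|^p\,dx\ge\sum_{j\ge0}\big(|z|^p\eps^d\big)^j\int_{\mathcal N}|w|^p\,dx .
\]
Since $|z|>1$, the series diverges for all large $p$. The operator $\bL$ is real, so either the real or the imaginary part of $u$ is the required solution.
\end{proof}

\end{document}
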